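\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hd}[1]{\par\smallskip\noindent\textbf{#1}}
\begin{document}

\title[Homogenization with degenerate coefficients]{Homogenization of the Dirichlet problem with unbounded and degenerate coefficients: sharp operator error estimates in $L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA_{D,\e}$ be the matrix operator $b(D)^*g(x/\e)b(D)$ with the Dirichlet condition in a bounded Lipschitz domain of $\R^d$. The periodic matrix $g$ is only assumed to satisfy $g\in L_p$, $g^{-1}\in L_q$, where $q\ge d/2$, $q>1$. We show that the estimate $\|\cA_{D,\e}^{-1}-(\cA_D^0)^{-1}\|_{L_2\to L_2}\le C\e$ holds in this class if and only if $1/p+1/q\le 2/(d-1)$ and $(d,p)\ne(3,1)$. If $1/p+1/q>2/(d-1)$, the elasticity system may have no effective operator with constant coefficients. For real scalar equations the threshold is different, and we find the optimal exponent of $\e$ for all such $p$ and $q$.
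\end{abstract}

\maketitle

\section*{Introduction}

We determine how far uniform ellipticity can be relaxed in the operator error estimate for periodic homogenization of the Dirichlet problem.

\hd{0.1. Uniformly elliptic operators.}
Let $g$ be a periodic, bounded, uniformly positive definite matrix. Birman and Suslina [BSu] proved that the resolvent of $b(D)^*g(x/\e)b(D)$ in $L_2(\R^d;\mathbb{C}^n)$ converges in norm with rate $O(\e)$. Zhikov [Zh] found another approach to such estimates. For the Dirichlet problem in a bounded domain $\cO$ of class $C^2$, Suslina [Su, Theorem 1.1] obtained
$$
\Delta(\e):=\|\cA_{D,\e}^{-1}-(\cA_D^0)^{-1}\|_{L_2(\cO)\to L_2(\cO)}\le C\e,
\eqno(0.1)
$$
where $\cA^0_D$ is the effective operator. In Lipschitz domains, (0.1) was proved up to a logarithmic factor by Kenig, Lin and Shen [KLS] for H\"older coefficients, and by Xu [Xu] for bounded measurable ones. Shen [Sh] obtained the rate $O(\e)$ when the homogenized solution belongs to $H^2(\cO)$. In all these results the constants depend on $\|g\|_{L_\infty}$ and $\|g^{-1}\|_{L_\infty}$.

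\hd{0.2. Degenerate operators.}
The closest works known to us are those of Zhikov and Pastukhova [ZhPas] and of Cardone, Pastukhova and Perugia [CPP]. They give error estimates for scalar equations in $\R^d$ with a degenerate periodic weight, in the setting of weighted spaces.

If $g\in L_p$ and $g^{-1}\in L_q$, the classical borderline for the weighted Poincar\'e inequality is $1/p+1/q=2/d$. It is known that in some problems $d$ can be replaced by $d-1$ by working on well chosen hypersurfaces. Briane and Casado-D\'{\i}az [BrCa] did so for the div-curl lemma and qualitative homogenization, and Bella and Sch\"affner [BeSch] for local boundedness and the Harnack inequality.

\hd{0.3. The main results.}
We assume that $q\ge d/2$, since otherwise $\cA_{D,\e}$ need not have a bounded inverse. Theorem 1.1 gives (0.1) in every bounded Lipschitz domain, provided that
$$
\frac1p+\frac1q\le\frac2{d-1},\qquad (d,p)\ne(3,1).
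\eqno(0.2)
$$
The theorem of [Su] is contained in the case $p=q=\infty$. For real scalar equations with $p>1$, Theorem 1.2 gives (0.1) in the larger range $3/p+1/q\le 2d/(d-1)$, which includes all $p\ge3/2$ in every dimension. Outside this range it gives
$$
\Delta(\e)\le C\e^\gamma,\qquad \gamma=\frac{2(1-1/p)}{1/p+1/q-2/(d-1)}.
\eqno(0.3)
$$
Theorem 1.3 shows that both ranges and the exponent (0.3) are optimal.

\hd{0.4. The method.}
We estimate $(\cA_{D,\e}^{-1}F,F)$ from both sides. The upper bound comes from an inequality for Bloch waves, in the spirit of [BSu]. The lower bound comes from test functions averaged over a shift parameter, a device due to Zhikov [Zh]. In both bounds, slowly varying factors are allowed to change only across hyperplanes on which the data are under control. This adapts the idea of [BrCa], [BeSch]. The boundary is handled by varying the domain; cf.\ [Sa], [KLS]. In the scalar case we also use harmonic coordinates (see Kozlov [Ko]) and Moser's test functions.

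The counterexamples build on the highly conducting fibers of Fenchenko and Khruslov [FKh]. For systems we combine them with the construction of De Giorgi [DG] and Sou\v{c}ek [So] and with the Lavrentiev phenomenon, whose role in homogenization was discovered by Zhikov (see [ZhPas]).

\hd{0.5. The plan of the paper.}
The results are stated in \S1, and \S2 collects the tools common to both upper estimates. Theorems 1.1, 1.2 and 1.3 are proved in \S3, \S4 and \S5, respectively.

\hd{0.6. Notation.}
We write $D=-i\nabla$ and $f^\e(x)=f(x/\e)$. The inner product of vectors is $\la\cdot,\cdot\ra$, and $\xi x=\sum\xi_jx_j$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ without indices refer to $L_2$ on the whole space. Functions given in a domain are extended by zero. By $\widehat u$ we denote the unitary Fourier transform. Finally, $p'=p/(p-1)$, and $e_1,\dots,e_d$ is the standard basis of $\R^d$.

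\section*{\S 1. Statement of the problem. Results}

\hd{1.1. The class of operators.}
Let $\cO\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. After a linear change of variables we may assume that the lattice of periods is $\Z^d$, with the cell $\Omega=(0,1)^d$. Let $b(D)=\sum b_jD_j$, where the $b_j$ are constant complex $(m\times n)$-matrices and
$$
\alpha_0|\xi|^2\mathbf 1_n\le b(\xi)^*b(\xi)\le\alpha_1|\xi|^2\mathbf 1_n,\qquad \xi\in\R^d,\quad\alpha_0>0 .
$$
Let $g$ be a periodic Hermitian $(m\times m)$-matrix, positive definite a.e., such that
$$
g\in L_p(\Omega),\quad g^{-1}\in L_q(\Omega),\qquad 1\le p\le\infty,\quad d/2\le q\le\infty.
\eqno(1.1)
$$
The value $q=1$, which can occur only for $d=2$, is allowed only when $b(D)u=Du$ is the full gradient. The \textit{real scalar case} is the case where $n=1$, $b(D)=D$, and $g$ is real. Put
$$
a_\e[v]=\int_{\R^d}\la g^\e b(D)v,b(D)v\ra\,dx .
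$$
Since $g$ and $g^{-1}$ are locally integrable, this form is closable on $C_0^\infty(\cO;\mathbb{C}^n)$. Its closure generates a selfadjoint operator $\cA_{D,\e}$ in $L_2(\cO;\mathbb{C}^n)$, which is positive definite by (2.5) below. Mollification shows that the form domain contains all Lipschitz functions with compact support in $\cO$.

The restrictions on $q$ are needed for $\cA_{D,\e}^{-1}$ to be bounded. If $q<d/2$, take $g=|x|^\lambda\mathbf 1_m$ near a lattice point, where $2<\lambda<d/q$, and test the form on functions concentrating at this point. If $d=2$, $q=1$ and $b(D)=D_1+iD_2$, take $g=|x|^2|\ln|x||^{3/2}$ and the functions $(x_1+ix_2)^{-1}f(-R^{-1}\ln|x|)$, where $f\in C_0^\infty(1,2)$ and $R\to\infty$.

In \S\S1--4, the positive constants $C$, $c_0$, $c_1$, etc.\ depend only on $d$, $m$, $n$, $p$, $q$, $\alpha_0$, $\alpha_1$, $\|g\|_{L_p(\Omega)}$, $\|g^{-1}\|_{L_q(\Omega)}$, and $\cO$.

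\hd{1.2. The effective operator.}
Put $a[v]=\int_\Omega\la g\,b(D)v,b(D)v\ra\,dx$. Let $\cH$ be the completion of the smooth periodic functions in the norm given by $\|v\|^2_\cH=a[v]+\|v\|^2_{L_2(\Omega)}$. By Lemma 2.1 below, $a$ is coercive on the elements of $\cH$ with zero mean. Hence there is a unique $(n\times m)$-matrix $\Lambda$, with columns in $\cH$ and zero mean, for which $\widetilde g=g(b(D)\Lambda+\mathbf 1_m)$ satisfies
$$
\int_\Omega \widetilde g^{\,*}\,b(D)\eta\,dx=0,\qquad\eta\in\cH.
\eqno(1.2)
$$
We have $\|\Lambda\|_\cH\le C$. The effective matrix is
$$
g^0=\int_\Omega\widetilde g\,dx=\int_\Omega\widetilde g^{\,*}g^{-1}\widetilde g\,dx.
\eqno(1.3)
$$
It obeys the usual bounds $(\int_\Omega g^{-1})^{-1}\le g^0\le\int_\Omega g$. Replacing $g^\e$ by $g^0$, we obtain the form $a_0$ and the effective operator $\cA_D^0$. Its symbol is $L(\xi)=b(\xi)^*g^0b(\xi)$.

\hd{1.3. The main results.}
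Recall that $\Delta(\e)$ is defined in (0.1).

\hd{Theorem 1.1.}
\textit{Let $\cO$, $b(D)$ and $g$ be as in Subsection 1.1, and let (0.2) hold. Then $\Delta(\e)\le C\e$ for $0<\e\le1$.}

\smallskip
Condition (0.2) always holds for $d=2$. For $d\ge3$ we define $\gamma=\gamma(p,q)$ as follows. If $p=1$, then $\gamma=0$. If $p>1$ and $3/p+1/q\le2d/(d-1)$, then $\gamma=1$. In the remaining case $\gamma$ is given by (0.3), and $0<\gamma<1$.

\hd{Theorem 1.2.}
\textit{Let $\cO$ and $g$ be as in Subsection 1.1, with $d\ge3$ and $p>1$. In the real scalar case, $\Delta(\e)\le C\e^{\gamma}$ for $0<\e\le1$.}

\hd{Theorem 1.3.}
\textit{Let $d\ge3$, $p\ge1$, and $q\ge d/2$.}

(a) \textit{Suppose that $\gamma<1$. Let $\cO$ be a bounded Lipschitz domain, and let $\omega(\e)$ be a positive function with $\omega(\e)=o(\e^\gamma)$ as $\e\to0$. Then there is a real scalar operator satisfying (1.1) for which $\limsup_{\e\to0}\Delta(\e)/\omega(\e)=\infty$.}

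(b) \textit{Suppose that $1/p+1/q>2/(d-1)$. Let $\cO=(0,1)^d$, $n=d$, and let $b(D)$ be the symmetric gradient. Then there is a real $g$ satisfying (1.1) with the following property. Along no sequence $\e\to0$ does $\cA_{D,\e}^{-1}$ converge weakly to the inverse of a Dirichlet operator $b(D)^*g_*b(D)$ with a constant matrix $g_*>0$.}

\smallskip
Part (a) covers the point $(d,p)=(3,1)$. Thus (0.2) is necessary and sufficient for (0.1) to hold in the whole class of Subsection 1.1. We do not determine the threshold for every individual symbol $b(\xi)$.

\section*{\S 2. Auxiliary statements}

In this section we assume only the conditions of Subsection 1.1. For $F\in L_2(\cO;\mathbb{C}^n)$ put $J_\e[v]=2\re(F,v)-a_\e[v]$, $\e\ge0$, and
$$
E_\e=(\cA_{D,\e}^{-1}F,F)=\sup_{C_0^\infty(\cO)}J_\e,\qquad
E_0=((\cA_D^0)^{-1}F,F)=\sup_{C_0^\infty(\cO)}J_0 .
$$
By selfadjointness, $\Delta(\e)=\sup_{\|F\|=1}|E_\e-E_0|$. In \S\S2--4 we fix $F$ with $\|F\|=1$.

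\hd{2.1. The Korn inequality for Bloch waves.}
Let $s=2q/(q+1)\in[1,2]$. Since $q\ge d/2$, we have $W^{1,s}(\Omega)\subset L_2(\Omega)$. By the H\"older inequality,
$$
\|f\|_{L_s(\Omega)}\le C\|g^{1/2}f\|_{L_2(\Omega)}.
\eqno(2.1)
$$
By a \textit{Bloch wave} we mean a function
$$
v=e^{i\xi x}(c+z),\qquad \xi\in\widetilde\Omega=[-\pi,\pi]^d,\quad c\in\mathbb{C}^n,
\eqno(2.2)
$$
where $z$ is smooth, periodic, and has zero mean.

\hd{Lemma 2.1.}
\textit{If $\xi\in\widetilde\Omega$ and $z\in W^{1,s}_{\rm loc}$ is periodic with zero mean, then $\|z\|_{W^{1,s}(\Omega)}\le C\|b(D+\xi)z\|_{L_s(\Omega)}$. Every Bloch wave satisfies}
$$
|\xi|^2|c|^2+\|z\|^2_{L_2(\Omega)}+\|z\|^2_{W^{1,s}(\Omega)}\le Ca[v].
\eqno(2.3)
$$

\hd{Proof.}
Let $s>1$. Take a smooth function $\kappa(\zeta)$ equal to $0$ for $\max|\zeta_j|\le4$ and to $1$ for $\max|\zeta_j|\ge6$. The symbols $\kappa(\zeta)\zeta_j\,((b^*b)^{-1}b^*)(\zeta+\xi)$ satisfy the Mikhlin condition uniformly in $\xi$. So they define bounded multipliers in $L_s$ on the torus, and they send $b(D+\xi)z$ to $D_jz$. This proves the first claim for $s>1$.

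If $s=1$, then $b(D)=D$. Suppose that $\|z_k\|_{W^{1,1}}=1$ and $(D+\xi_k)z_k\to0$ in $L_1$. Along a subsequence, $\xi_k\to\xi$ and $z_k$ converges in $L_1$, hence in $W^{1,1}$. The limit has the form $ce^{-i\xi x}$. It is periodic with zero mean, so it vanishes, which is a contradiction.

Finally, $e^{-i\xi x}b(D)v=b(\xi)c+b(D+\xi)z$, and the last term has zero mean. Together with (2.1), this gives (2.3). $\ \bullet$

\smallskip
For $v\in C_0^\infty(\R^d)$ consider the Bloch waves
$$
v_\xi(x)=(2\pi)^{-d/2}\sum_{k\in\Z^d}e^{-i\xi k}v(x+k)=\sum_{l\in2\pi\Z^d}\widehat v(\xi+l)e^{i(\xi+l)x}.
$$
The Parseval identity gives
$$
a_1[v]=\int_{\widetilde\Omega}a[v_\xi]\,d\xi.
\eqno(2.4)
$$
By (2.3) and scaling, $\int\min\{|\xi|^2,\e^{-2}\}|\widehat v|^2d\xi\le Ca_\e[v]$.

Convolve the indicator of $(-1/2,1/2)^d$ with an even nonnegative mollifier supported in the unit ball. Let $S_\e=\varkappa(\e D)$ be the convolution with this kernel at scale $\e$. Then $\varkappa$ is a real Schwartz function, $|\varkappa|\le1$, $\varkappa(0)=1$, and $\varkappa=0$ on $2\pi\Z^d\setminus\{0\}$. For $v\in C_0^\infty(\cO)$ and $\e\le1$ we obtain
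$$
\|v-S_\e v\|^2\le C\e^2a_\e[v],\qquad \|v\|^2\le Ca_\e[v].
\eqno(2.5)
$$
Here the second bound follows from the first one, the estimate $\|\nabla S_\e v\|^2\le Ca_\e[v]$, and the Friedrichs inequality. In particular $\Delta(\e)\le C$, so it is enough to consider small $\e$.

\hd{2.2. The homogenized problem in nearby domains.}
Put $\varrho(x)=\dist(x,\R^d\setminus\cO)$. Gluing the outward axes of the boundary charts by a partition of unity, we get a field $X\in C_0^\infty(\R^d;\R^d)$ uniformly transversal to $\partial\cO$. Let $T_t(x)=x+tX(x)$ and $\cO_t=T_t(\cO)$. We multiply $X$ by a large constant and take $t_0$ small. Then the domains $\cO_t$, $|t|\le t_0$, are uniformly Lipschitz, and
$$
\varrho\ge t\ \text{ on }\cO_{-t},\qquad\dist(\cO,\R^d\setminus\cO_t)\ge t,\qquad0<t\le t_0 .
$$
Let $u^t$ be the maximizer of $J_0$ on $H^1_0(\cO_t)$. Then $J_0[u^t]=a_0[u^t]=(F,u^t)$ and $\|u^t\|_{H^1}\le C$.

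We use two classical facts. Their constants depend on the domain only through its Lipschitz character and size.

(A) \textit{The Rellich--Ne\v{c}as estimate} [McL, Theorem 4.24]. For a formally selfadjoint strongly elliptic system with constant coefficients in a bounded Lipschitz domain, a solution $u\in H^1_0$ with right-hand side $F\in L_2$ has conormal derivative in $L_2$ of the boundary. Its norm is at most $C(\|F\|+\|u\|_{H^1})$.

(B) \textit{The Coifman--McIntosh--Meyer theorem} [CMM]. Let $K$ be odd, homogeneous of degree $1-d$, and smooth in $\R^d\setminus\{0\}$. Then the operators with kernels $K(x-y)1_{\{|x-y|>\e\}}$ are bounded in $L_2$ on the boundary of a bounded Lipschitz domain, uniformly in $\e$. The bound involves finitely many derivatives of $K$ on the unit sphere.

Let $0<\gamma\le1$. We call a pair $(N,\beta)$ \textit{$\gamma$-admissible} if two conditions hold. First, $N(\xi)$ is a homogeneous cubic polynomial whose coefficients are Hermitian matrices of norm at most $C$. Second, $\beta\ge0$ is nondecreasing on $(0,\infty)$, constant on $[1,\infty)$, and
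$$
\sum_{j\ge0}2^{j\gamma}\beta(2^{-j})\le C.
\eqno(2.6)
$$
For example, $\beta(t)=C\min\{1,t^2\}$ satisfies (2.6) with $\gamma=1$.

\hd{Lemma 2.2.}
\textit{For $|t|\le t_0$ and $\tau>0$ we have}
$$
|a_0[u^t]-E_0|\le C|t|,\qquad\int_{\{\varrho<\tau\}}|\nabla u^t|^2dx\le C\min\{1,\tau+|t|\}.
\eqno(2.7)
$$
\textit{Let $(N,\beta)$ be $\gamma$-admissible, and let $P(\xi)\ge0$ be a matrix symbol such that}
$$
P(\xi)\le L(\xi)+e^{-|\xi|^2}N(\xi)+|\xi|^2\beta(|\xi|)\mathbf 1_n.
\eqno(2.8)
$$
\textit{Then, for $0<\e\le1$,}
$$
\e^{-2}\int\la P(\e\xi)\widehat u^{\,t},\widehat u^{\,t}\ra\,d\xi\le E_0+C(|t|+\e^\gamma).
\eqno(2.9)
$$

\hd{Proof.}
The substitutions $u\mapsto u\circ T_t^{\pm1}$ change $a_0[u]$ by at most $C|t|\|\nabla u\|^2$, and they change $u$ by at most $C|t|\|\nabla u\|$ in $L_2$. This proves the first estimate in (2.7). One of the domains $\cO_t$, $\cO$ contains the other, so $a_0[u^t-u^0]=|a_0[u^t]-E_0|\le C|t|$. For $\tau\le t_0$ we get $\|\nabla(u^t-u^{-\tau})\|^2\le C(\tau+|t|)$. Since $u^{-\tau}=0$ on $\{\varrho<\tau\}$, the second estimate follows. For $\tau>t_0$ it is trivial.

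Write $u=u^t$. By (A), $L(\xi)\widehat u=\widehat f_1+\widehat f_2$, where $f_1=F1_{\cO_t}$ and $f_2=\psi\,dS$ is a measure on $\partial\cO_t$ with $\|\psi\|_{L_2(\partial\cO_t)}\le C$. For $R\ge1$, the Schur test gives
$$
\int e^{-|\xi|^2/R^2}|\widehat f_2|^2d\xi\le CR^d\iint e^{-R^2|x-y|^2/4}|\psi(x)||\psi(y)|\,dS_x\,dS_y\le CR .
$$
Summing over dyadic annuli, we obtain
$$
\int_{|\xi|>R}\bigl(|\xi|^{-2}|\widehat f_2|^2+|\xi|^2|\widehat u|^2\bigr)\,d\xi\le C/R,\qquad R\ge1.
\eqno(2.10)
$$
Consequently,
$$
\int|\xi|^2\beta(\e|\xi|)|\widehat u|^2d\xi\le C\sum_{j\ge0}\beta(2^{-j})\min\{1,2^j\e\}\le C\e^\gamma .
$$

The cubic term contributes to (2.9) the quantity
$$
\e\int e^{-\e^2|\xi|^2}\la M(\xi)(\widehat f_1+\widehat f_2),\widehat f_1+\widehat f_2\ra\,d\xi,\qquad M=L^{-1}NL^{-1}.
$$
We show that the integral is bounded. The symbol $M$ is odd and homogeneous of degree $-1$. The terms containing $\widehat f_1$ are bounded: for $|\xi|<1$ use $|\widehat f_1|+|\widehat f_2|\le C$, and for $|\xi|>1$ use (2.10).

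The remaining term equals $\iint\la K_\e(x-y)\psi(y),\psi(x)\ra\,dS_x\,dS_y$. Here $K_\e$ is the convolution of a Gaussian of width $\e$ with the kernel $K$ of $M(D)$. This kernel satisfies the assumptions of (B), and
$$
|K_\e(x)-K(x)1_{\{|x|>\e\}}|\le C\e(\e+|x|)^{-d}.
$$
By (B) and the Schur test, this term is bounded as well. $\ \bullet$

\hd{2.3. Reduction of the upper bound to the cell.}

\hd{Proposition 2.3.}
\textit{Let $(N,\beta)$ be $\gamma$-admissible. Suppose that every Bloch wave (2.2) with $0<|\xi|\le1$ satisfies}
$$
a[v]\ge\la(L(\xi)+N(\xi))c,c\ra-|\xi|^2\beta(|\xi|)|c|^2.
\eqno(2.11)
$$
\textit{Then $E_\e\le E_0+C\e^\gamma$.}

\hd{Proof.}
Write $a[v]=(1-|\xi|^2)a[v]+|\xi|^2a[v]$. Apply (2.11) to the first term and (2.3) to the second. With $\beta_1(t)=\beta(t)+C\min\{1,t^2\}$ and $R(\xi)=N(\xi)-|\xi|^2\beta_1(|\xi|)\mathbf 1_n$, we get
$$
a[v]\ge\la(L(\xi)+R(\xi))c,c\ra+c_0|\xi|^2\|z\|^2_{L_2(\Omega)},\qquad|\xi|\le1 .
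$$
By (2.3), we may also assume that $a[v]\ge c_0|\xi|^2(|c|^2+\|z\|_{L_2(\Omega)}^2)$ for all $\xi\in\widetilde\Omega$. Since $\beta_1(t)\le Ct^\gamma$, there is $r_0\in(0,1]$ such that $L+R\ge L/2$ for $|\xi|\le r_0$. Put
$$
\mathfrak m(\xi)=L(\xi)+R(\xi)\ \text{ for }|\xi|\le r_0,\qquad
\mathfrak m(\xi)=c_0\dist(\xi,2\pi\Z^d)^2\mathbf 1_n\ \text{ for }|\xi|>r_0 .
$$
By (2.4) and scaling, $a_\e[v]\ge\e^{-2}\int\la\mathfrak m(\e\xi)\widehat v,\widehat v\ra\,d\xi$ for $v\in C_0^\infty(\R^d)$.

The symbol $P=\varkappa^2L\mathfrak m^{-1}L$ satisfies (2.8) a.e., with the pair $(-N,C\beta_1)$. For $|\xi|\le r_0$ this follows from $\varkappa^2\le1$ and the identity
$$
L(L+R)^{-1}L=L-R+R(L+R)^{-1}R .
$$
For $|\xi|>r_0$ it follows from $|\xi||\varkappa(\xi)|\le C\dist(\xi,2\pi\Z^d)$.

Now let $v\in C_0^\infty(\cO)$ and $J_\e[v]\ge0$. Then $a_\e[v]\le C$ by (2.5). Put $t=3d\e$. Since $S_\e v\in C_0^\infty(\cO_t)$, the equation for $u^t$ gives $(F,S_\e v)=\int\varkappa(\e\xi)\la L(\xi)\widehat u^{\,t},\widehat v\ra\,d\xi$. Using (2.5) and completing the square, we find
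$$
\begin{aligned}
J_\e[v]&\le C\e+\e^{-2}\int\Bigl(2\re\la(\varkappa L)(\e\xi)\widehat u^{\,t},\widehat v\ra-\la\mathfrak m(\e\xi)\widehat v,\widehat v\ra\Bigr)d\xi\\
&\le C\e+\e^{-2}\int\la P(\e\xi)\widehat u^{\,t},\widehat u^{\,t}\ra\,d\xi .
\end{aligned}
$$
It remains to apply (2.9). $\ \bullet$

\hd{2.4. Good slices and adapted coordinates.}
Choose smooth periodic matrices $\Lambda_k$, $k\ge1$, with $\|\Lambda-\Lambda_k\|_\cH\le2^{-k}$. For the slice $\Sigma=\Sigma_{j,t}=\{x\in\Omega:x_j=t\}$ put
$$
H_j(t)=\|g\|_{L_p(\Sigma)}+\|g^{-1/2}\widetilde g\|_{L_2(\Sigma)}+\|\Lambda\|_{W^{1,s}(\Sigma)}+\sum_k\|\Lambda-\Lambda_k\|_{W^{1,s}(\Sigma)} .
$$
By the Fubini theorem and Lemma 2.1, $\int_0^1H_j\,dt\le C$. Hence $H_j\le C$ on a set $G_j\subset(0,1)$ of measure at least $1/2$. Define
$$
\phi_j(x)=|G_j|^{-1}\int_0^{x_j}1_{G_j+\Z}(t)\,dt,\qquad\Phi=(\phi_1,\dots,\phi_d),\qquad\mu=|g|\sum_j(\partial_j\phi_j)^2.
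$$
The map $\Phi(x)-x$ is periodic and Lipschitz, and $|\phi_j-x_j|\le1$. Next, put
$$
W_j=x_j\mathbf 1_n-i\Lambda b_j,\qquad Z_j=W_j-\phi_j\mathbf 1_n .
$$
The matrices $Z_j$ are periodic, $\|Z_j\|_\cH\le C$, and
$$
b(D)\Bigl(i\sum_j\xi_jW_j\Bigr)=(b(D)\Lambda+\mathbf 1_m)b(\xi).
\eqno(2.12)
$$

\section*{\S 3. Proof of Theorem 1.1}

Condition (0.2) ensures the embedding $W^{1,s}(\Sigma)\subset L_{2p'}(\Sigma)$ in dimension $d-1$. Hence
$$
\bigl\||g|^{1/2}y\bigr\|_{L_2(\Sigma_{j,t})}\le C\|y\|_{W^{1,s}(\Sigma_{j,t})},\qquad t\in G_j.
\eqno(3.1)
$$

\hd{3.1. Step 1. The upper bound.}
We verify (2.11) with $\beta(t)=C\min\{1,t^2\}$. Let $v$ be a Bloch wave with $|\xi|\le1$. Put
$$
\sigma=\widetilde g\,b(\xi)c,\qquad y=e^{-i\xi\Phi}v,\qquad
\mathcal R=\|g^{1/2}b(D)v-e^{i\xi\Phi}g^{-1/2}\sigma\|_{L_2(\Omega)}.
$$
The function $y$ is periodic and Lipschitz. Consider the linear functional
$$
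\ell(f)=\sum_j\xi_j\int_\Omega\partial_j\phi_j\,\la b_jf,\sigma\ra\,dx .
$$
By (1.2), $\int_\Omega\la b(D)v,e^{i\xi\Phi}\sigma\ra\,dx=\ell(y)$. Expanding $\mathcal R^2$ and using (1.3), we obtain
$$
a[v]=\mathcal R^2+2\re\ell(y)-\la L(\xi)c,c\ra.
\eqno(3.2)
$$
Testing (1.2) with $(\phi_j-x_j)c$ shows that $\ell(c)=\la L(\xi)c,c\ra$. The Cauchy inequality on the good slices and (3.1) give
$$
|\ell(f)|\le C|\xi|^2|c|\sum_j\int_{G_j}\|f\|_{W^{1,s}(\Sigma_{j,t})}\,dt\le C|\xi|^2|c|\,\|f\|_{W^{1,s}(\Omega)}.
\eqno(3.3)
$$

By (2.1), the $L_s(\Omega)$-norm of
$$
b(\xi)c+b(D+\xi)z-e^{i\xi(\Phi-x)}(b(D)\Lambda+\mathbf 1_m)b(\xi)c
$$
is at most $C\mathcal R$. Therefore $\|b(D+\xi)(z-\Lambda b(\xi)c)\|_{L_s}\le C(\mathcal R+|\xi|^2|c|)$. By Lemma 2.1, the same bound holds for $\|z-\Lambda b(\xi)c\|_{W^{1,s}}$. Expanding the exponential in $y=e^{i\xi(x-\Phi)}(c+z)$, we get
$$
\Bigl\|y-c-i\sum_j\xi_jZ_jc\Bigr\|_{W^{1,s}(\Omega)}\le C(\mathcal R+|\xi|^2|c|).
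$$
Define the Hermitian cubic polynomial $N$ by $\la N(\xi)c,c\ra=2\re\ell(i\sum\xi_jZ_jc)$. Its coefficients are bounded, by (3.3). Now (3.2) and (3.3) yield
$$
a[v]-\la(L(\xi)+N(\xi))c,c\ra\ge\mathcal R^2-C|\xi|^2|c|(\mathcal R+|\xi|^2|c|)\ge-C|\xi|^4|c|^2.
$$
By Proposition 2.3, $E_\e\le E_0+C\e$.

\hd{3.2. Step 2. The lower bound.}
Let $\varphi=\prod_j(1-|\phi_j|)_+$. This function is supported in $[-1,1]^d$, and $|\partial_j\varphi|\le\partial_j\phi_j$. Moreover, $\sum_k\varphi(x-k)=1$ and $\sum_kk_j\varphi(x-k)=\phi_j(x)$, where $k$ runs over $\Z^d$. Put
$$
\Psi(x)=\varphi(x)\mathbf 1_n+\sum_j\bigl(\varphi(x+e_j)-\varphi(x)\bigr)Z_j(x).
$$
Then $\Psi$ is supported in $[-2,1]^d$, and
$$
\sum_k\Psi(x-k)=\mathbf 1_n,\qquad\sum_kk_j\Psi(x-k)=W_j(x).
\eqno(3.4)
$$
By (3.1) and the choice of $G_j$, we have $\int_\Omega\mu|Z_j|^2\le C$. In the same way, $\int_\Omega\mu|\Lambda-\Lambda_k|^2\to0$ by dominated convergence. Hence $a_1[\Psi c]\le C|c|^2$. Also, replacing $\Lambda$ by $\Lambda_k$, we approximate $\Psi c$ in the form norm by Lipschitz functions supported in $[-2,1]^d$.

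Put
$$
P_k=\int_{\R^d}(b(D)\Psi(x-k))^*g\,b(D)\Psi(x)\,dx,\qquad P(\xi)=\sum_kP_ke^{-i\xi k}.
$$
This is a trigonometric polynomial of bounded degree with bounded coefficients, and
$$
\la P(\xi)c,c\ra=a\Bigl[\sum_ke^{i\xi k}\Psi(\cdot-k)c\Bigr].
$$
We expand the exponentials and use (3.4), (2.12) and (1.3). This gives $P(\xi)=L(\xi)+O(|\xi|^3)$. Thus $P$ satisfies (2.8), where $N$ is now the cubic Taylor term of $P$ and $\beta(t)=C\min\{1,t^2\}$.

Let $t=3d\e$, $u\in C_0^\infty(\cO_{-t})$, and $h\in\Omega$. Put
$$
u_k=u(\e(k+h)),\qquad V_h(x)=\sum_k\Psi(x/\e-k)u_k .
$$
The function $V_h$ has compact support in $\cO$ and belongs to the form domain. As $k$ and $h$ vary, $k+h$ runs over $\R^d$. Therefore
$$
\int_\Omega a_\e[V_h]\,dh=\e^{-2}\sum_k\int\la P_ku(x),u(x+\e k)\ra\,dx=\e^{-2}\int\la P(\e\xi)\widehat u,\widehat u\ra\,d\xi.
$$
Next,
$$
V_h(x)-u(x)=\sum_k\varphi(x/\e-k)\Bigl(u_k-u(x)+\sum_jZ_j^\e(x)(u_{k+e_j}-u_k)\Bigr).
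$$
By the Jensen inequality and the bound $\|Z_j\|_{L_2(\Omega)}\le C$,
$$
\int_\Omega\|V_h-u\|^2dh\le C\sup_{|y|\le3d\e}\|u(\cdot+y)-u\|^2\le C\e^2\|\nabla u\|^2 .
$$
Consequently,
$$
E_\e\ge\int_\Omega J_\e[V_h]\,dh\ge2\re(F,u)-C\e\|\nabla u\|-\e^{-2}\int\la P(\e\xi)\widehat u,\widehat u\ra\,d\xi .
$$
The right-hand side is continuous in $H^1$, so we may take $u=u^{-t}$. Lemma 2.2 then gives $E_\e\ge E_0-C\e$. Theorem 1.1 is proved. $\ \bullet$

\section*{\S 4. Proof of Theorem 1.2}

By Theorem 1.1, we may assume that $1/p+1/q>2/(d-1)$. The functions $W_j$ and $Z_j$ are now real. We write $W=(W_1,\dots,W_d)$, $Z=(Z_1,\dots,Z_d)$, $|\zeta|_g^2=\la g\zeta,\zeta\ra$, and
$$
\rho=\mu+\sum_j|\nabla Z_j|_g^2\in L_1(\Omega),\qquad\theta=\frac{\gamma}{2+\gamma}\le\frac13 .
$$
We use the standard chain rule. If $z_1,\dots,z_N\in\cH$ are real and $f$ is Lipschitz on $\R^N$, then $f(z)\in\cH$ and $|\nabla f(z)|_g^2\le(\operatorname{Lip}f)^2\sum|\nabla z_i|_g^2$. Membership in $\cH$ follows by smooth approximation of the $z_i$ and weak compactness.

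\hd{4.1. Estimates for the energy density.}

\hd{Lemma 4.1.}
\textit{We have}
$$
\int_\Omega\rho\,(1+|Z|)^\gamma dx\le C,\qquad\int_\Omega\rho\,|z|^{2\theta}dx\le C\|z\|_\cH^{2\theta},\quad z\in\cH.
\eqno(4.1)
$$

\hd{Proof.}
Our assumptions imply that $s<d-1$. The Sobolev exponent $s^*$ on a slice is given by $2/s^*=1+1/q-2/(d-1)$. The number $\gamma$ does not exceed the fraction in (0.3), and this is equivalent to $2\theta p'\le s^*$. Thus, on a good slice, $\int_\Sigma|g||z|^{2\theta}\le C\|z\|^{2\theta}_{W^{1,s}(\Sigma)}$. Since $2\theta\le s$, integration over the slices gives
$$
\int_\Omega\mu|z|^{2\theta}dx\le C\|z\|_\cH^{2\theta}.
\eqno(4.2)
$$

Let $z$ be real with $\|z\|_\cH\le1$, and let $M>1$. Put
$$
Z_0=(1+z^2)^{1/(2+\gamma)},\qquad Y=\min\{M,(Z_0^2+|Z|^2)^{1/2}\}.
$$
By (1.2), $\int_\Omega\la g\nabla(Z_j+\phi_j),\nabla\eta\ra\,dx=0$ for $\eta\in\cH$. We take $\eta=Z_jY^\gamma$ and sum over $j=1,\dots,d$. On the set $\{Y<M\}$ we have $|Z|\le Y$ and $\sum_{j\ge1}Z_j\nabla Z_j=Y\nabla Y-Z_0\nabla Z_0$. Elsewhere $\nabla Y=0$ a.e. With $Q^2=\sum_{j\ge1}|\nabla Z_j|_g^2+|\nabla Y|_g^2$, we obtain
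$$
\gamma\int_\Omega Y^\gamma Q^2\le C\int_\Omega Y^\gamma\mu^{1/2}Q+\int_{\{Y<M\}}Y^{\gamma-1}Z_0|\nabla Z_0|_g\,Q .
$$
On $\{Y<M\}$ we have $Y^{\gamma/2-1}Z_0|\nabla Z_0|_g\le Z_0^{\gamma/2}|\nabla Z_0|_g\le|\nabla z|_g$. Hence the finite quantity $I=\int_\Omega Y^\gamma(Q^2+\mu)$ satisfies $I\le C+C\int_\Omega\mu Y^\gamma$.

Apply (4.2) to $y=Y^{1+\gamma/2}$, for which $y^{2\theta}=Y^\gamma$. We have $a[y]\le CI$ and $\int_\Omega y\le\int_\Omega Y^2\le C$. So $\|y\|_\cH^2\le C(1+I)$ by Lemma 2.1. It follows that $I\le C(1+I^\theta)$, whence $I\le C$. Letting $M\to\infty$ and using $Z_0\ge1$ and $Z_0^\gamma\ge|z|^{2\theta}$, we get (4.1). $\ \bullet$

\hd{Lemma 4.2.}
\textit{For any constants $C_1,c_1>0$, the function}
$$
\beta_0(t)=\sup\Bigl\{C_1\int_\Omega\rho\eta\,dx-c_1t^{-2}\|\eta\|_\cH^2:\ \eta\in\cH,\ 0\le\eta\le1\Bigr\}
$$
\textit{is nonnegative, nondecreasing, and satisfies (2.6).}

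\hd{Proof.}
Only (2.6) needs proof. For $t=2^{-j}$ choose $\eta_j$ at which the expression in braces is at least $\beta_0(2^{-j})/2$, and put $I_j=\int_\Omega\rho\eta_j$. Then $\beta_0(2^{-j})\le CI_j$ and $\|\eta_j\|_\cH^2\le C4^{-j}I_j$. Fix $J$ and let
$$
S=\sum_{j=0}^J2^{j\gamma}I_j,\qquad y=\max_{0\le j\le J}2^{j(1+\gamma/2)}\eta_j .
$$
Then $\|y\|_\cH^2\le\sum_{j=0}^J2^{j(2+\gamma)}\|\eta_j\|_\cH^2\le CS$. Pointwise,
$$
\sum_{j=0}^J2^{j\gamma}\eta_j\le\sum_{j\in\Z}\min\{2^{j\gamma},2^{-j(1-\gamma/2)}y\}\le Cy^{2\theta}.
$$
By (4.1), $S\le CS^\theta$. Thus $S\le C$ uniformly in $J$. $\ \bullet$

\hd{4.2. Step 1. The upper bound.}
We verify (2.11) with $N=0$ and $\beta(t)=\beta_0(t)+Ct^2$ for $t\le1$. We may assume that $c=1$ and $a[v]\le L(\xi)$. Then $\|z\|_{L_2(\Omega)}\le C|\xi|$ by (2.3). Put
$$
\widetilde v=v\min\{1,2/|v|\},\qquad w=\xi W,\qquad y=e^{-iw}\widetilde v .
$$
Then $y\in\cH$ and $|y|\le2$. The truncation is a contraction of $\mathbb{C}$ and $g$ is real, so $a[\widetilde v]\le a[v]$. Also $|v-\widetilde v|\le(|z|-1)_+\le|z|^2$. The functions $\chi=W-x$ and $z$ have zero mean, and $\|\chi\|_{L_2(\Omega)}\le C$. Therefore
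$$
y_0:=\int_\Omega y\,dx=\int_\Omega e^{-i\xi\chi}dx+\int_\Omega(e^{-i\xi\chi}-1)z\,dx+O(|\xi|^2)=1+O(|\xi|^2).
$$

Let $\zeta=y-y_0$, so that $|\zeta|\le4$. We have $\int_\Omega\la g\nabla w,\nabla\zeta\ra=0$, $\int_\Omega|\nabla w|_g^2=L(\xi)$, and $|\nabla w|_g^2\le2|\xi|^2\rho$. Hence
$$
\begin{aligned}
a[\widetilde v]&=\int_\Omega|iy_0\nabla w+(\nabla\zeta+i\zeta\nabla w)|_g^2\,dx\\
&\ge|y_0|^2L(\xi)+\tfrac12a[\zeta]-\int_\Omega(2|y_0||\zeta|+|\zeta|^2)|\nabla w|_g^2\,dx\\
&\ge L(\xi)-C|\xi|^4+\tfrac12a[\zeta]-16|\xi|^2\int_\Omega\rho|\zeta|\,dx .
\end{aligned}
$$
Since $\zeta$ has zero mean, the function $\eta=|\zeta|/4$ satisfies $c_1\|\eta\|^2_\cH\le\frac12a[\zeta]$. Taking $C_1=64$, we see that the sum of the last two terms is at least $-|\xi|^2\beta_0(|\xi|)$. Proposition 2.3 and Lemma 4.2 now give $E_\e\le E_0+C\e^\gamma$.

\hd{4.3. Step 2. The lower bound.}
Let $t=3d\e$, $u\in C_0^\infty(\cO_{-t})$, and $\delta=(\varrho-t)_+$. Denote by $\pi_r$ the nearest point projection of $\R^d$ onto the ball $\{|z|\le r\}$, and put
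$$
\Theta(x,z)=x+\pi_{\delta(x)/2}(z).
$$
This map is Lipschitz in $(x,z)$, and its second term is $\frac12$-Lipschitz in $x$. So $\Theta(\cdot,z)$ is bi-Lipschitz, with Jacobian at least $2^{-d}$. The same is true of its convex combinations with the identity. In particular,
$$
\|u(\Theta(\cdot,z))-u\|\le C|z|\,\|\nabla u\|.
\eqno(4.3)
$$

For $h\in\Omega$ define
$$
X_h(x)=\e(\Phi(x/\e)+h),\qquad V_h=u(\Theta(X_h,\e Z^\e)).
$$
We have $|X_h-x|\le2\sqrt d\,\e$, and $V_h=0$ wherever $\varrho(X_h)<t$. Thus $V_h$ has compact support in $\cO$. Smooth approximation of $Z$ shows, as for the chain rule, that $V_h$ belongs to the form domain.

If $f(x,y)\ge0$ is periodic in $y$, the substitution $x=\e(y+k)$, $y\in\Omega$, $k\in\Z^d$, gives
$$
\int_\Omega dh\int_{\R^d}f(X_h(x),x/\e)\,dx=\int_\Omega dy\int_{\R^d}f(x,y)\,dx.
\eqno(4.4)
$$
By (4.3) and (4.4), $\int_\Omega\|V_h-u(X_h)\|^2dh\le C\e^2\|\nabla u\|^2$. Also,
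$$
\int_\Omega\|u(X_h)-u\|^2dh\le\int_{|y|\le2\sqrt d}\|u(\cdot+\e y)-u\|^2dy\le C\e^2\|\nabla u\|^2.
$$

On the set where $\delta(X_h)\ge2\e|Z^\e|$ we have $V_h=u(\e(W(x/\e)+h))$, and so the gradients of these two functions agree a.e.\ there. On the complement we use the chain rule. Thus the energy density of $V_h$ is at most $f(X_h,x/\e)$, where
$$
\begin{aligned}
f(x,y)={}&\Bigl|\sum_j(\partial_ju)(x+\e Z(y))\nabla W_j(y)\Bigr|^2_{g(y)}\\
&+C\rho(y)\,|(\nabla u)(\Theta(x,\e Z(y)))|^2\,1_{\{\delta(x)<2\e|Z(y)|\}} .
\end{aligned}
$$
We apply (4.4). By translation in $x$ and (1.3), the first term contributes exactly $a_0[u]$. In the second term we take $\Theta(x,\e Z(y))$ as the new variable. It follows that
$$
E_\e\ge J_0[u]-C\e\|\nabla u\|-C\int_\Omega\rho(y)\int_{\{\varrho<t+3\e|Z(y)|\}}|\nabla u|^2dx\,dy .
$$
By continuity in $H^1$, we may take $u=u^{-t}$. Then (2.7) and (4.1) give
$$
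E_\e\ge E_0-C\e-C\int_\Omega\rho\min\{1,\e(1+|Z|)\}\,dy\ge E_0-C\e^\gamma .
$$
Theorem 1.2 is proved. $\ \bullet$

\section*{\S 5. Proof of Theorem 1.3}

Put $\nu=d-1\ge2$ and $x=(x',x_d)$. All coefficients will depend only on $x'$. We define them on the cell centered at the origin and extend them periodically. For periodic $f\in L_{1,\rm loc}$ with mean value $\overline f$, and for fixed $\psi\in C_0^1$, we have
$$
\int f^\e\psi\,dx=\overline f\int\psi\,dx+O\bigl(\e\,\overline{|f|}\bigr).
\eqno(5.1)
$$
With a locally Lipschitz function $\alpha(r)$ of $r=|x'|>0$ we associate the symmetric $(\nu\times\nu)$-matrix
$$
\sigma[\alpha]=\alpha\mathbf 1_\nu+\frac{r\alpha'}{\nu-1}\Bigl(\mathbf 1_\nu-\frac{x'\otimes x'}{r^2}\Bigr).
$$
A direct computation shows that $\operatorname{div}\sigma[\alpha]=0$ for $x'\ne0$. Suppose that $\sigma[\alpha]$ is integrable and $r^\nu\alpha(r)\to0$ as $r\to0$. Then this equation also holds across the origin, in the sense of distributions. Indeed, $\sigma[\alpha]x'=\alpha x'$ is odd, so the boundary term on the sphere of radius $r$ is $O(r^\nu\alpha(r))$.

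\hd{5.1. Proof of part (a).}
Let $r_j\le8^{-j}$, $j\ge1$, be radii to be chosen. Put
$$
K=1+\sum_j2^{-j}r_j^{-\nu/p}1_{\{r<r_j\}},\qquad g=\operatorname{diag}(\sigma[\alpha],K),\qquad\kappa_j=r_j^{\nu(1-1/p)}.
$$
Here $\alpha=1$ if $p=1$, while for $p>1$
$$
\alpha(r)=\inf_j\min\{1,\ 2^jr_j^{\nu/q}+(r/r_j-2)_+\}.
$$
Then $0\le r\alpha'\le3$ and $\alpha^{-1}\le1+\sum_j2^{-j}r_j^{-\nu/q}1_{\{r<3r_j\}}$. So (1.1) holds. Since $\operatorname{div}g=0$, we have $\Lambda=0$ and $g^0=\overline g$.

Fix a real function $u\in C_0^\infty(\cO)$, $u\ne0$, and let $F=\cA_D^0u$. Then $E_0=a_0[u]$. Let $\eta_j$ be a radial Lipschitz function of $x'$ with values in $[0,1]$, equal to $1$ for $r\le r_j$ and to $0$ for $r\ge R_j$, where $R_j<1/2$. We have $g\nabla\eta_j=\alpha\nabla\eta_j$ and $\alpha\le1$. Therefore the energy density of $V=(1-\eta_j^\e)u$ is at most
$$
|\nabla u|^2_{g^\e}-(K1_{\{r<r_j\}})^\e|\partial_du|^2+1^\e_{\{r<R_j\}}|\nabla u|^2+2\e^{-2}(\alpha|\nabla\eta_j|^2)^\e u^2.
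$$
Since $E_\e\ge J_\e[V]$, formula (5.1) gives
$$
E_\e-E_0\ge c_02^{-j}\kappa_j-C\Bigl(\e+R_j^\nu+\e^{-2}\,\overline{\alpha|\nabla\eta_j|^2}\Bigr),
\eqno(5.2)
$$
with constants independent of $j$ and $\e$.

Let $p>1$. Take $R_j=2r_j$ and $|\nabla\eta_j|\le1/r_j$. By (0.3),
$$
\overline{\alpha|\nabla\eta_j|^2}\le C2^jr_j^{\nu/q+\nu-2}=C2^j\kappa_j^{1+2/\gamma}.
$$
Put $\e_j=4^j\kappa_j^{1/\gamma}$. We have $\gamma<1$, $p<\infty$ and $\omega(\e)=o(\e^\gamma)$. So we can choose $r_j$ so small that $\e_j+R_j^\nu+\omega(\e_j)\le8^{-j}\kappa_j$.

Let $p=1$, so that $\kappa_j=1$. First choose $\e_j$ with $\e_j+\omega(\e_j)\le8^{-j}$, and put $R_j=8^{-j}$. A point has zero capacity in $\R^\nu$. So we can choose $r_j$ and $\eta_j$ with $\overline{|\nabla\eta_j|^2}\le8^{-j}\e_j^2$.

In both cases, (5.2) gives $E_{\e_j}-E_0\ge(c_02^{-j}-C8^{-j})\kappa_j$, while $\omega(\e_j)\le8^{-j}\kappa_j$. Hence $\Delta(\e_j)/\omega(\e_j)\to\infty$. $\ \bullet$

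\hd{5.2. Proof of part (b). Step 1. The coefficients.}
We use the lattice $3\Z^d$, which only rescales $\e$. From now on $r=\min\{|x'|,1\}$ on the centered cell, and $M:M'$ is the scalar product of real matrices. By assumption, there are $\lambda_1>0$ and $\lambda_2\ge0$ such that
$$
r^{-\lambda_1}\in L_p,\qquad r^{-\lambda_2}\in L_q,\qquad\lambda_1+\lambda_2>2 .
$$
Fix $\delta>0$ with $3\delta<\min\{1,\lambda_1,\lambda_1+\lambda_2-2\}$. For $k=1,2$ put
$$
U_k=r^{k\delta-\nu/2}x',\qquad M_k=\nabla'U_k,\qquad\sigma=\sigma[C_0r^{-\nu/2-\delta}].
$$
The matrices $M_k$ are symmetric, $|M_k|\le Cr^{k\delta-\nu/2}$, and $\operatorname{div}\sigma=0$. For $|x'|>1$ we have $M_k=\mathbf 1_\nu$ and $\sigma=C_0\mathbf 1_\nu$. For $|x'|<1$, the identity $\sigma[\alpha]:\nabla'(f(r)x')=r^{1-\nu}(r^\nu f\alpha)'$ gives
$$
\sigma:M_1=0,\qquad\sigma:M_2=C_0\delta\,r^{\delta-\nu}.
\eqno(5.3)
$$
Take $C_0$ so large that $\tau:=(\sigma-M_2):M_2\ge r^{\delta-\nu}$ a.e., and put $B=\tau^{-1/2}(\sigma-M_2)$. Then
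$$
|B|\le Cr^{-3\delta/2},\qquad B:M_2=\tau^{1/2},\qquad M_2+(B:M_2)B=\sigma.
\eqno(5.4)
$$

For a displacement $(w,v)$ with values in $\mathbb{C}^\nu\times\mathbb{C}$, define $g$ by the energy density
$$
|\sym\nabla'w|^2+|B:\nabla'w-r^{-\lambda_1/2}\partial_dv|^2+|\partial_dv|^2+r^{\lambda_2}|\nabla'v+\partial_dw|^2.
\eqno(5.5)
$$
It depends only on the symmetric gradient. We have $|g|\le Cr^{-\lambda_1}$ and $|g^{-1}|\le Cr^{-\lambda_2}$, so (1.1) holds.

\hd{5.3. Step 2. The problem on the cross-section.}
Put
$$
G(M,M')=\sym M:\sym M'+(B:M)(B:M').
$$
Let $a'_\e$ be the form in $\cO'=(0,1)^\nu$ with density $G^\e$. Since $|B|^2\in L_\nu$, Theorem 1.1 applies to $a_\e'$ in dimension $\nu$, with the exponents $\nu$ and $\infty$. Denote by $\cH'$ its cell space and by $a_0'$ its effective form. For a constant real matrix $M$, let $\chi_M\in\cH'$ be the corrector. It is the minimizer, with zero mean, of the cell energy of $M+\nabla'\chi$. By Lemma 2.1 and the Sobolev inequality, multiplication by $|B|$ is bounded from $\cH'$ to $L_2$.

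Let $\vartheta_t=\vartheta(r/t)$, $t<1/2$, where $\vartheta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We have
$$
(1+|B|)(|M_2|+|U_2|/r)\le Cr^{\delta/2-\nu/2}\in L_2 .
$$
Hence $\vartheta_tU_2\to U_2$ in energy as $t\to0$, and $U_2-x'\in\cH'$. By (5.4), $U_2-x'$ is the corrector for $M=\mathbf 1_\nu$.

The function $Y=U_1-U_2$ vanishes for $|x'|\ge1$, and we extend it periodically. The functions $\nabla'Y$, $Y/r$ and $|B|Y$ belong to $L_2$. So does $B:\nabla'Y$, because $\tau\in L_1$ and, by (5.3), $B:M_1=-\tau^{-1/2}M_2:M_1$ for $|x'|<1$. Define a linear functional and a number by
$$
\ell(M)=\overline{G(M+\nabla'\chi_M,\nabla'Y)},\qquad\kappa^{-1}=\overline{G(\nabla'Y,\nabla'Y)}>0.
$$
By (5.3) and (5.4), $\ell(\mathbf 1_\nu)=\overline{\sigma:(M_1-M_2)}<0$. In particular, $Y\notin\cH'$. The last component of the displacement nevertheless makes $Y$ available in the $d$-dimensional problem.

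\hd{Lemma 5.1.}
\textit{For $\psi\in C_0^\infty(\cO)$, the displacement $(\e Y^\e\partial_d\psi,0)$ belongs to the form domain of $\cA_{D,\e}$.}

\hd{Proof.}
Put $\eta_t=r^{\lambda_1/2}B:(Y\otimes\nabla'\vartheta_t)$. This function is smooth and supported where $t\le r\le2t$. Moreover, $|\eta_t|+t|\nabla'\eta_t|\le Ct^{(\lambda_1-\delta-\nu)/2}$. Hence
$$
\overline{\eta_t^2}+\overline{r^{\lambda_2}|\nabla'\eta_t|^2}\le C(t^{\lambda_1-\delta}+t^{\lambda_1+\lambda_2-2-\delta})\to0,\qquad t\to0.
\eqno(5.6)
$$
Fix $\e$ and consider the compactly supported Lipschitz displacements
$$
(\e(\vartheta_tY)^\e\partial_d\psi,\ \eta_t^\e\psi).
$$
By the choice of $\eta_t$, the expression inside the second square in (5.5) equals $\vartheta_t^\e B^\e:\nabla'(\e Y^\e\partial_d\psi)$. It tends in $L_2$ to $B^\e:\nabla'(\e Y^\e\partial_d\psi)$. The other three expressions converge by (5.6) and the convergence $\vartheta_tY\to Y$ in $H^1$. So these displacements tend to $(\e Y^\e\partial_d\psi,0)$ in the form norm. $\ \bullet$

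\hd{5.4. Step 3. Absence of an effective matrix.}
Suppose that, along a sequence $\e\to0$, the operators $\cA_{D,\e}^{-1}$ converge weakly to $\cA_*^{-1}$. Here $\cA_*$ is the Dirichlet operator generated by a form $a_*$ with a constant matrix $g_*>0$. Let $w\in C_0^\infty(\cO';\R^\nu)$, let $\zeta\in C_0^\infty(0,1)$ be real, and put $u=(\zeta(x_d)w(x'),0)$. For fixed $\zeta$,
$$
a_*[u]=\|\zeta\|^2a_*'[w]+O(\|w\|\,\|w\|_{H^1}),
\eqno(5.7)
$$
where $a_*'$ is a quadratic form in $\nabla'w$ with constant coefficients, independent of $\zeta$.

First let $\int\zeta=1$. Take $F=(f(x'),0)$, where $f$ is the effective operator of the cross-section applied to $w$. For any $(\widetilde w,\widetilde v)\in C_0^\infty(\cO)$ we have $\int_0^1\partial_d\widetilde v\,dx_d=0$. So the Jensen inequality and (5.5) give $a_\e[(\widetilde w,\widetilde v)]\ge a_\e'[\int_0^1\widetilde w\,dx_d]$. By Theorem 1.1 on the cross-section, $\limsup E_\e\le a_0'[w]$. On the other hand, $\lim E_\e=(\cA_*^{-1}F,F)\ge2(F,u)-a_*[u]$, and $(F,u)=a_0'[w]$. Thus
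$$
a_*[u]\ge a_0'[w].
\eqno(5.8)
$$

Next let $\int\zeta=0$ and $\|\zeta\|=1$. Put $V_\e=(\zeta w_\e,0)$, where
$$
w_\e=w+\e\chi_{\nabla'w(x')}(x'/\e)-\e\kappa\,\ell(\nabla'w)Y^\e .
$$
Now $\zeta$ is the derivative of a function in $C_0^\infty(0,1)$. By Lemma 5.1 and the boundedness of $|B|:\cH'\to L_2$, the displacement $V_\e$ belongs to the form domain. Clearly $V_\e\to u$ in $L_2$. Take $F=\cA_*u$ and pass to the limit in $E_\e\ge J_\e[V_\e]$. This gives $a_*[u]\le\liminf a_\e[V_\e]$. Computing the limit by (5.1) and (5.5), we obtain
$$
a_*[u]\le a_0'[w]-\kappa\|\ell(\nabla'w)\|^2+\|\zeta'\|^2\|w\|^2.
\eqno(5.9)
$$

In (5.7)--(5.9) we replace $w$ by $R^{\nu/2-1}w(Rx')$ and let $R\to\infty$. The quadratic forms in $\nabla'w$ do not change, while $\|w\|\to0$. In (5.8) the norm $\|\zeta\|$ can be taken arbitrarily close to $1$. We conclude that
$$
a_0'[w]\le a_*'[w]\le a_0'[w]-\kappa\|\ell(\nabla'w)\|^2 .
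$$
Since $\ell(\mathbf 1_\nu)\ne0$, this is false for any $w$ that equals $x'$ on a ball. Theorem 1.3 is proved. $\ \bullet$

\end{document}
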